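\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\Score}{\mathit{Score}}
\newcommand{\Grid}{\mathit{Grid}}
\newcommand{\Greedy}{\texttt{GreedyWinner}}
\newcommand{\LPW}{\texttt{LPWinner}}
\newcommand{\GridW}{\texttt{GridWinner}}
\newcommand{\Cert}{\texttt{CertifiedWinner}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\sloppy

\title{Polylogarithmically Many Voters Suffice for Finding and Certifying Dodgson-Election Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dodgson's voting system elects the candidates who need the fewest adjacent swaps in the votes to beat every opponent. Its winner problem is $\Theta_2^p$-complete. Homan and Hemaspaandra showed that a greedy algorithm nevertheless finds and certifies the winners of almost all elections with $m$ candidates and $n$ voters once $n$ exceeds a constant times $m^2\log m$. We prove that their algorithm needs that many voters, and that a different one needs exponentially fewer. Our algorithm is deterministic, runs in polynomial time, and never certifies a wrong answer. On a uniformly random election it certifies the winners with probability tending to one whenever $n$ grows faster than $(\log m)^3(\log\log m)^2$, and also whenever $n=O(\log m/\log\log m)$.
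\end{abstract}

\section{Introduction}

Imagine eleven voters choosing among candidates $a$, $b$, $c$, and $d$. From best to worst, five of them rank the candidates $(a,b,c,d)$, three rank them $(b,c,d,a)$, and three rank them $(c,d,a,b)$. Nobody here is a \emph{Condorcet winner}~\cite{Con85}, that is, nobody has a strict majority against each opponent. But $a$ is close. Moving $a$ past $d$ and then past $c$ in one of the last six votes makes $a$ a Condorcet winner. Each other candidate is at least three votes short of a majority in some contest, and so needs at least three such swaps.

The system Dodgson proposed in 1876~\cite{Dod76} elects whoever needs the fewest swaps, and so it elects $a$. We learned this without computing everyone's score. An upper bound for $a$ and lower bounds for the others were enough.

One cannot always expect so short an argument. Computing Dodgson scores is NP-hard~\cite{BTT89}, and recognizing Dodgson winners is complete for $\Theta_2^p$, the class of problems solvable by parallel access to NP~\cite{HHR97}. Homan and Hemaspaandra~\cite{HH09} therefore studied \emph{self-knowingly correct} algorithms, which mark each answer ``definitely'' or ``maybe'' and are never wrong in the first case. Their main theorem says that their polynomial-time algorithm \Greedy{} is self-knowingly correct and that, on a uniformly random election with $m\ge2$ candidates and $n$ voters, it says ``maybe'' with probability less than
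\begin{equation}\label{e:hh}
2(m^2-m)e^{-n/(8m^2)}.
\end{equation}
This is informative only when $n$ is at least of order $m^2\log m$. We show that the limitation lies in the algorithm: if $m\to\infty$ and $n=o(m^2\log m)$, then \Greedy{} almost always says ``maybe.''

We give a polynomial-time, self-knowingly correct algorithm, \Cert{}, whose probability of saying ``maybe'' is bounded both by~\eqref{e:hh} and by
\[
O\!\left(\Bigl(\frac{\ln^3(mn)\,\ln^2 n}{n}\Bigr)^{1/4}\right).
\]
The number of voters that suffices thus drops from order $m^2\log m$ to $(\log m)^{3+o(1)}$. In particular, the candidates may far outnumber the voters. The algorithm also succeeds with probability $1-O(1/\log m)$ when $n=O(\log m/\log\log m)$. Theorem~\ref{t:main} gives the exact statement. Two limits should be noted. We prove no polynomial-time guarantee in the polylogarithmic window between these two ranges. And in the new ranges we find the exact winners, but not necessarily their exact scores.

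To our knowledge, no earlier guarantee for the uniform distribution improves on the order $m^2\log m$. McCabe-Dansted, Pritchard, and Slinko~\cite{MPS08} independently analyzed a rule much like the greedy one, for fixed $m$. Xia and Zheng~\cite{XZ22} extended frequent solvability in a different direction, to semi-random distributions. At the other extreme, exhaustive search takes polynomial time for constant $n$~\cite{BTT89}, but the score problem is W[1]-hard with $n$ as the parameter~\cite{FJLRS10}.

The work closest to ours in its algorithmic idea is that of McCabe-Dansted~\cite{McC08}. He shows that linear relaxations of the Dodgson score are within an additive $(m-1)!(m-1)e$ of it, and observes that a lead of this size in the relaxed scores certifies the winner. We use a relaxation of the same form, and we too certify a lead. There are two main differences. First, his convergence results fix $m$, whereas we must bound the leader's margin when $m$ is far larger than $n$. Second, we replace the worst-case error term by a bound computed from the election at hand. That bound comes from randomized rounding, which Caragiannis et al.~\cite{CCF09} used to approximate Dodgson scores within a factor $O(\log m)$. They also show that this factor is asymptotically the best possible in the worst case. We need a factor very close to one, and obtain it from the randomness of the votes.

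Several other ingredients have precedents. Our routine for few voters uses the rounding idea behind the approximation scheme of Bredereck et al.~\cite{BCFNN16} for shift bribery. What we add there is that the approximation usually determines the winner. That randomness separates the best option from the second best is the theme of the isolating lemma~\cite{MVV87} and of Beier and V\"ocking's work on winner gaps~\cite{BV06}, although those results concern linear objectives with random coefficients and do not apply here. Proving anticoncentration by coupling with a slightly perturbed distribution is a known method; see Chatterjee~\cite{Cha19}. Finally, Lemma~\ref{l:count} is a sample-compression argument in the style of Littlestone and Warmuth~\cite{LW86}.

\section{Dodgson Elections and Fractional Lifts}\label{s:def}

An \emph{election} $E=(C,V)$ has a candidate set $C=\{1,\dots,m\}$ and a list $V$ of $n\ge1$ \emph{votes}, each a strict linear order on $C$. We assume $m\ge2$ throughout. We write $c<_i d$, and say that $d$ is above $c$, if vote $i$ prefers $d$ to $c$. Let $N(d,c)$ be the number of votes with $d$ above $c$, and let $\alpha_i(c)$ be the number of candidates above $c$ in vote $i$. Put
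\[
\beta=\lceil n/2\rceil-1,\qquad\text{so that } n/2-1\le\beta<n/2 .
\]
Then $c$ is a Condorcet winner exactly if $N(d,c)\le\beta$ for all $d\ne c$. There is at most one such candidate.

A \emph{swap} exchanges two neighboring candidates in one vote. The \emph{Dodgson score} $\Score(c)$ is the least number of swaps that make $c$ a Condorcet winner, and the \emph{Dodgson winners} are the candidates of least score.

A \emph{lift} of $c$ raises $c$ by some number $k_i\le\alpha_i(c)$ of places in each vote $i$. Its cost is $\sum_i k_i$, and it is \emph{successful} if it makes $c$ a Condorcet winner. It is well known that $\Score(c)$ is the least cost of a successful lift. To see this, suppose that $k$ swaps in vote $i$ put $c$ above a candidate $d$ who started $j$ places above $c$. They reverse the pair $\{c,d\}$, and they reverse each of the $j-1$ intermediate candidates with $c$ or with $d$. Hence $j\le k$, and raising $c$ by $\min(k,\alpha_i(c))$ places passes every such $d$.

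A \emph{fractional lift} $x$ of $c$ assigns a number $x_{i,d}\in[0,1]$ to each pair $(i,d)$ with $c<_i d$, subject to
\[
x_{i,d}\ge x_{i,d'}\quad\text{whenever } c<_i d<_i d'.
\]
Its \emph{cost}, and its \emph{residual} against $d\neq c$, are
\[
|x|=\sum_{i,d}x_{i,d},\qquad r_d(x)=\sum_{i:\,c<_i d}(1-x_{i,d}).
\]
For an integer $s$ with $0\le s\le\beta$, call $x$ \emph{$s$-feasible} if $r_d(x)\le\beta-s$ for all $d\ne c$. The all-ones assignment is $s$-feasible. Let $L_s(c)$ be the least cost of an $s$-feasible fractional lift of $c$. This is the value of a linear program. Clearly $L_0(c)\le L_s(c)$, and $L_0(c)=0$ exactly if $c$ is a Condorcet winner.

To \emph{round} $x$, draw $\theta_1,\dots,\theta_n$ independently and uniformly from $(0,1]$, and in vote $i$ raise $c$ past those $d$ with $x_{i,d}\ge\theta_i$. By monotonicity this is a lift, and its expected cost is $|x|$. The \emph{risk} of $x$ is
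\[
q(x)=\sum_{d\ne c}\Pr(\text{after rounding, $d$ is above $c$ in more than $\beta$ votes}),
\]
where the election is fixed and the probability is over the $\theta_i$.

\section{The \LPW{}, \GridW{}, and \Cert{} Algorithms}\label{s:alg}

Each of our algorithms takes an election and returns a set of candidates together with a confidence. To decide whether a given candidate wins, one tests membership in that set.

\begin{definition}[\cite{HH09}]
An algorithm whose outputs are pairs $(t,\text{``definitely''})$ or $(t,\text{``maybe''})$ is \emph{self-knowingly correct} for a function $f$ if every output $(t,\text{``definitely''})$ on an input $z$ satisfies $t=f(z)$.
\end{definition}

We use the version of \Greedy{} that lists all winners \cite[Section~3]{HH09}. It runs in polynomial time, is self-knowingly correct, and obeys~\eqref{e:hh}. It says ``definitely'' exactly if, for all $c\ne d$,
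\begin{equation}\label{e:greedy}
N(d,c)-N(c,d)<2\,\bigl|\{i: d\text{ is immediately above $c$ in vote } i\}\bigr|.
\end{equation}

Our algorithms appear in Figure~\ref{f:alg}. The first two each look for a candidate whose upper bound lies below everyone else's lower bound. \LPW{} gets its bounds from fractional lifts. It only computes the risk of rounding, and so uses no random bits. \GridW{} gets its bounds from a coarse search through the lifts. \Cert{} combines them with \Greedy{}, and has a fixed positive integer parameter $A$ that limits the search.

\begin{figure}[t]
\hrule\medskip
\noindent\LPW$(E)$
\begin{enumerate}\itemsep0pt
\item For each $c\in C$ and $s\in\{0,\dots,\beta\}$, compute $L_s(c)$, an $s$-feasible fractional lift $x^{c,s}$ of that cost, and its risk $q(x^{c,s})$.
\item Let $U(c)$ be the minimum of $L_s(c)/(1-q(x^{c,s}))$ over all $s$ with $q(x^{c,s})<1$, or $\infty$ if there is no such $s$.
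\item If some $c$ has $U(c)<L_0(d)$ for all $d\ne c$, return $(\{c\},\text{``definitely''})$. Otherwise return $(\emptyset,\text{``maybe''})$.
\end{enumerate}
\noindent\GridW$(E)$, where $Q=\lceil\log_2 m\rceil^4$
\begin{enumerate}\itemsep0pt
\item For each $c\in C$, $h\in\{1,\dots,m\}$, and $(j_1,\dots,j_n)\in\{0,\dots,Q\}^n$, test the lift that raises $c$ by $\min(hj_i,\alpha_i(c))$ places in vote $i$.
\item Let $\Grid(c)$ be the least cost of a successful lift of $c$ so found.
\item If some $c$ has $(1+n/Q)\Grid(c)<\Grid(d)$ for all $d\ne c$, return $(\{c\},\text{``definitely''})$. Otherwise return $(\emptyset,\text{``maybe''})$.
\end{enumerate}
\noindent\Cert$_A(E)$
\begin{enumerate}\itemsep0pt
\item Run \Greedy{} and \LPW{}. If $(Q+1)^n\le m^{5A}$, also run \GridW{}.
\item Return an answer marked ``definitely'' if there is one, and $(\emptyset,\text{``maybe''})$ otherwise.
\end{enumerate}
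\hrule
\caption{\label{f:alg}The three algorithms}
\end{figure}

\begin{theorem}\label{t:sound}
\begin{enumerate}
\item In every election, each candidate $c$ satisfies $L_0(c)\le\Score(c)\le U(c)$.
\item In every election, each candidate $c$ satisfies $\Score(c)\le\Grid(c)\le(1+n/Q)\Score(c)$.
\item All three algorithms are self-knowingly correct for the set of Dodgson winners.
\item \LPW{} and, for each fixed $A$, \Cert$_A$ run in deterministic polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
For item~1, a successful lift is a $0$-feasible fractional lift with entries in $\{0,1\}$, which gives the lower bound. Rounding any fractional lift $x$ succeeds with probability at least $1-q(x)$, and costs at least $\Score(c)$ when it does. So $|x|\ge(1-q(x))\Score(c)$, which gives the upper bound.

In item~2 the first inequality is clear, and so is the second if $\Score(c)=0$. Otherwise take an optimal lift $(k_i)$, and put $h=\lceil\max_i k_i/Q\rceil\le m$ and $j_i=\lceil k_i/h\rceil\le Q$. The corresponding lift raises $c$ at least as far in every vote, so it is successful. Its extra cost is at most $n(h-1)\le n\,\Score(c)/Q$.

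By items~1 and~2, a candidate certified by \LPW{} or \GridW{} has a strictly smaller score than every other candidate. With the correctness of \Greedy{}, this proves item~3.

For item~4, \LPW{} solves at most $mn$ linear programs of polynomial size. Rational optimal solutions can be found in polynomial time~\cite{Kha79}. The number of votes with $d$ above $c$ after rounding $x$ has generating polynomial $\prod_{i:\,c<_i d}(x_{i,d}+(1-x_{i,d})z)$, and expanding these products yields $q(x)$ exactly in polynomial time. \GridW{} tests $m^2(Q+1)^n$ lifts, which is at most $m^{5A+2}$ whenever \Cert$_A$ calls it.
\end{proof}

\section{Analysis of the Success Frequency of the Algorithms}\label{s:freq}

From now on the election is uniformly random among the $(m!)^n$ possibilities. As is customary (see, e.g.,~\cite{Sau22}), we generate it from a matrix $Y$ of independent \emph{heights} $Y_{c,i}$, uniform on $[0,1]$, by letting $c<_i d$ when $Y_{c,i}<Y_{d,i}$. Row $c$ is written $Y_c$. Ties have probability zero and are ignored.

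The idea of the analysis is as follows. Take the leading candidate and help it slightly, by moving it near the top of a few random votes. If the help outweighs the noise caused by rounding, the leader now wins by a margin we can certify. If the help is also small, it changes the probabilities of events by a factor close to one. So each candidate is almost as likely to lead by a certifiable margin as to lead at all. Summing over candidates shows that the leader's margin is usually certifiable. We never need to know the distribution of the scores.

\begin{theorem}\label{t:freq}
\begin{enumerate}
\item There is an absolute constant $K$ such that, for all $m,n\ge2$, \LPW{} says ``maybe'' with probability at most $K\delta$, where
\[
\delta=\Bigl(\frac{\ln^3(mn)\,\ln^2 n}{n}\Bigr)^{1/4}.
\]
\item Fix $A$. If $m$ is sufficiently large and $n\le A\ln m/\ln\ln m$, then \GridW{} says ``maybe'' with probability at most $17/\ln m$.
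\item If $m\to\infty$ and $n=o(m^2\ln m)$, then \Greedy{} says ``maybe'' with probability tending to one.
\end{enumerate}
\end{theorem}

Before the proof we fix the parameters used for item~1:
\begin{gather*}
\ell=\ln(mn),\qquad \rho=(mn)^{-4},\qquad D=2\sqrt{n\ell},\qquad \lambda=2048D/n,\\
s=\bigl\lceil6\sqrt{D\ln n}\,\bigr\rceil,\qquad T=\bigl\lceil6\sqrt{D\ell}\,\bigr\rceil .
\end{gather*}
Item~1 is trivial when $\delta\ge1/K$, so we may assume that $\delta$ is below a small absolute constant. We have $1/n\le\delta^4$, and substitution shows that each of $\ell/s$, $T/D$, $D/n$, and $sD/n$ is $O(\delta)$. We may therefore assume, and do so in Lemmas~\ref{l:boost}--\ref{l:risk}, that
\begin{equation}\label{e:par}
n\ge20,\qquad 16\ell\le s\le T,\qquad 128(T+2)\le D\le n/32,\qquad \lambda s\le1 .
\end{equation}
The constants implied by $O(\cdot)$ in those lemmas are absolute. Call $c$ \emph{isolated} if
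\[
L_s(c)<(1-1/n)L_0(d)\quad\text{for all } d\ne c .
\]
An isolated candidate is the unique minimizer of $L_0$, so there is at most one.

\begin{proof}[Proof of Theorem~\ref{t:freq}]
For item~1, Lemmas~\ref{l:iso} and~\ref{l:risk} below show that with probability $1-O(\delta)$ some candidate $c$ is isolated and every $s$-feasible fractional lift has risk at most $1/n$. Then $U(c)\le L_s(c)/(1-1/n)<L_0(d)$ for all $d\ne c$, and \LPW{} says ``definitely.'' Item~2 is Lemma~\ref{l:grid} below.

For item~3, form $\lfloor m/2\rfloor$ disjoint pairs $(c_j,d_j)$ of candidates. Let $M_j=N(d_j,c_j)-N(c_j,d_j)$, and let $W_j$ count the votes in which $c_j$ and $d_j$ are neighbors, so $\Ex W_j=2n/m$. Given the two positions occupied by each pair in each vote, the orders within the pairs are independent fair coins. Hence the $M_j$ are independent sums of $n$ random signs, and $(M_j)_j$ is independent of $(W_j)_j$.

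Split the votes into $k=\min(n,\lfloor(\ln m)/5\rfloor)$ blocks, each of size at least $n/(2k)$. A sum $X$ of $g$ random signs has $\Ex X^2=g$ and $\Ex X^4\le3g^2$. The Paley--Zygmund inequality gives $\Pr(X^2\ge g/4)\ge(3/4)^2/3$, so $\Pr(X\ge\sqrt g/2)\ge3/32$. Applying this to every block,
\[
\Pr\bigl(M_j\ge\sqrt{nk}/3\bigr)\ge(3/32)^k\ge m^{-1/2}.
\]
So with probability tending to one some pair has $M_j\ge\sqrt{nk}/3$. For the first such pair, \eqref{e:greedy} requires $2W_j>\sqrt{nk}/3$. By independence and Markov's inequality this has probability at most $12\sqrt{n/k}/m$, which tends to zero.
\end{proof}

It remains to prove the lemmas. We use these standard Chernoff--Hoeffding bounds.

\begin{theorem}[see {\cite[Chapter~1]{DP09}}]\label{t:chernoff}
Let $X$ be a sum of $k$ independent random variables with values in $[0,1]$, let $\mu=\Ex X$, and let $t>0$.
\begin{enumerate}
\item $\Pr(X\ge\mu+t)\le e^{-2t^2/k}$.
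\item If $\mu>0$, then $\Pr(X\le\mu-t)\le e^{-t^2/(2\mu)}$. In particular, $\Pr(X\le\mu/2)\le e^{-\mu/8}$.
\item If $t\ge6\mu$, then $\Pr(X\ge t)\le2^{-t}$.
\end{enumerate}
\end{theorem}

Since $(D-1)^2\ge2n\ell$, item~1 gives, for $k=n$,
\begin{equation}\label{e:hoeff}
\Pr(X\ge\mu+D-1)\le\rho .
\end{equation}
Call $Y$ \emph{regular} if $N(d,c)\le\beta+D$ for all $c\ne d$, and every row has at most $n/8+D$ entries in $[0,1/8]$ and at most $n/8+D$ entries in $[7/8,1]$. By~\eqref{e:hoeff},
\begin{equation}\label{e:reg}
\Pr(Y\text{ is not regular})\le(m^2+2m)\rho\le1/n .
\end{equation}

We now define the help given to a candidate. The \emph{$p$-boost} of $z\in[0,1]^n$ is the random vector obtained as follows. Each coordinate below $7/8$ is, independently with probability $p$, replaced by a fresh uniform point of $[7/8,1]$. All other coordinates stay as they are.

\begin{lemma}\label{l:boost}
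Let $0\le p\le D/n$, let $Z$ be uniform on $[0,1]^n$, and let $Z'$ be its $p$-boost. If $W$ is independent of $(Z,Z')$, then for every measurable set $B$,
\[
\Pr((Z',W)\in B)\le e^{16pD}\Pr((Z,W)\in B)+\rho .
\]
\end{lemma}

\begin{proof}
The coordinates of $Z'$ are independent, with density $1-p$ on $[0,7/8)$ and $1+7p$ on $[7/8,1]$. At a point with $k$ coordinates in $[7/8,1]$, the density of $Z'$ is
\[
(1-p)^{n-k}(1+7p)^k\le e^{p(8k-n)},
\]
which is at most $e^{16pD}$ if $k\le n/8+2D$. The number of such coordinates of $Z'$ has mean at most $n/8+pn\le n/8+D$. By~\eqref{e:hoeff} it exceeds $n/8+2D$ with probability at most $\rho$.
\end{proof}

\begin{lemma}\label{l:iso}
With probability $1-O(\delta)$, some candidate is isolated.
\end{lemma}

\begin{proof}
Put $p=16s/n$ and $\varepsilon=s/D$. By~\eqref{e:par}, $p\le D/n$ and $2/n<\varepsilon<1$. Fix $c$, and let $\mathcal A_c$ be the event that $Y$ is regular and $c$ is the least-numbered minimizer of $L_0$. Let $Y'$ be $Y$ with row $c$ replaced by its $p$-boost, and let $R$ be the set of votes in which the height of $c$ was replaced. Primes refer to the election given by $Y'$.

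\medskip\noindent\emph{Step 1: the boost helps $c$.} We claim that for each fixed regular $Y$, with probability at least $1-m\rho$,
\begin{equation}\label{e:step1}
L'_s(c)\le(1-\varepsilon)L_0(c).
\end{equation}
Let $x$ be a $0$-feasible fractional lift of $c$ of cost $L_0(c)$. Anyone above $c$ in a vote after the boost was above $c$ before it. So restricting $(1-\varepsilon)x$ to the pairs $(i,d)$ with $c<'_i d$ gives a fractional lift $x'$ in the new election, of cost at most $(1-\varepsilon)L_0(c)$. We show that $x'$ is likely to be $s$-feasible.

Fix $d\ne c$. For $c<_i d$ put $g_i=1-(1-\varepsilon)x_{i,d}\in[0,1]$. The sum $G$ of these numbers satisfies
\[
G=(1-\varepsilon)r_d(x)+\varepsilon N(d,c)\le\beta+\varepsilon D=\beta+s .
\]
Let $J=\{i: Y_{c,i}<Y_{d,i}<7/8\}$. In each vote of $J\cap R$ the boost carries $c$ past $d$, and so
\[
r'_d(x')\le G-\sum_{i\in J\cap R}g_i .
\]
If $G\le\beta-s$, the constraint for $d$ holds. Otherwise, regularity and~\eqref{e:par} give
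\[
\sum_{i\in J}g_i\ge\beta-s-(n/8+D)\ge n/4 .
\]
Each $i\in J$ lies in $R$ independently with probability $p$, so $\sum_{i\in J\cap R}g_i$ has mean at least $4s$. By Theorem~\ref{t:chernoff}.2 it is at least $2s$, which gives $r'_d(x')\le\beta-s$, except with probability at most $e^{-s/2}\le\rho$. A union bound over $d$ proves the claim.

\medskip\noindent\emph{Step 2: the boost hardly helps the best opponent.} This needs proof, because moving $c$ can clear another candidate's path. Let $a$ minimize $L'_0$ over $C\setminus\{c\}$, and let $w$ be a $0$-feasible fractional lift of $a$ in the new election with $|w|=L'_0(a)$. Choose both by a fixed rule that looks only at the new election. We claim that, with probability $1-O(\delta^2/m)$ over $Y$ and the boost together,
\begin{equation}\label{e:step2}
L_0(a)\le(1+\varepsilon/2)L'_0(a).
\end{equation}

For $t>Y_{a,i}$ let $\varphi_i(t)=w_{i,d}$, where $d$ is the lowest candidate in the new vote $i$ with $Y'_{d,i}\ge t$. Let $\varphi_i(t)=0$ if there is no such $d$ or if $t\le Y_{a,i}$. The function $\varphi_i$ is determined by $Y'$ and is nonincreasing on $(Y_{a,i},1]$. Hence $u_{i,d}=\varphi_i(Y_{d,i})$, for $a<_i d$, defines a fractional lift $u$ of $a$ in the old election.

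We have $u_{i,d}=w_{i,d}$ unless $d=c$ and $i\in R$. Moreover, if $a<_i c$, then $a<'_i c$ and $u_{i,c}\ge\varphi_i(Y'_{c,i})=w_{i,c}$. So no residual of $u$ exceeds the corresponding residual of $w$, and $u$ is $0$-feasible. Thus
\[
L_0(a)\le|u|\le|w|+X,\qquad\text{where } X=\sum_{i\in R}\varphi_i(Y_{c,i}).
\]

In each vote, the heights of the candidates other than $c$ cut $[0,1]$ into $m$ intervals. Let $\Delta$ be the greatest length among all $mn$ intervals. Each $w_{i,d}$ is the value of $\varphi_i$ on an interval of length at most $\Delta$, so $\sum_i\int_0^1\varphi_i\le\Delta|w|$. Given $Y'$, vote $i$ lies in $R$ with probability at most $7p/(1+7p)$, and if it does then $Y_{c,i}$ is uniform on $[0,7/8)$. Therefore
\[
\Ex(X\mid Y')\le7p\cdot\frac87\sum_i\int_0^1\varphi_i\le8p\Delta|w| .
\]
By Markov's inequality, $\Pr(X>\varepsilon|w|/2\mid Y')\le16p\Delta/\varepsilon$. This holds also if $|w|=0$, as then $X=0$. Each of the $mn$ intervals is longer than $t$ with probability $(1-t)^{m-1}$, so
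\[
\Ex\Delta\le\int_0^\infty\min\bigl(1,mn\,e^{-(m-1)t}\bigr)\,dt=\frac{\ell+1}{m-1}\le\frac{4\ell}{m}.
\]
So~\eqref{e:step2} fails with probability at most $64p\ell/(\varepsilon m)=2048\,\ell^{3/2}/(m\sqrt n)=O(\delta^2/m)$, as claimed.

\medskip\noindent\emph{Step 3: summing over candidates.} If $\mathcal A_c$, \eqref{e:step1}, and~\eqref{e:step2} all hold, then
\[
L'_s(c)\le(1-\varepsilon)L_0(c)\le(1-\varepsilon)L_0(a)\le(1-\varepsilon/2)L'_0(a).
\]
Here $L'_0(a)>0$, since otherwise both $a$ and $c$ would be Condorcet winners of the new election. As $\varepsilon/2>1/n$, candidate $c$ is isolated in the new election. Lemma~\ref{l:boost}, with $W$ the rows other than $Y_c$, now gives
\[
\Pr(\mathcal A_c)\le e^{16pD}\Pr(c\text{ is isolated in }Y)+(m+1)\rho+O(\delta^2/m).
\]
The events $\mathcal A_c$ partition the event that $Y$ is regular, and at most one candidate is isolated. Summing over $c$ and using~\eqref{e:reg},
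\[
1-1/n\le e^{16pD}\Pr(\text{some candidate is isolated})+O(\delta^2).
\]
Since $16pD=256sD/n=O(\delta)$, the lemma follows.
\end{proof}

Next we bound the risk. The slack $s$ has order $\sqrt{D\ln n}$, which can be too small for a plain union bound over all $m-1$ opponents. We will show that only polynomially many (in $n$) opponents have residuals close to $\beta$. The first step concerns a single random opponent.

\begin{lemma}\label{l:shift}
Let $f_1,\dots,f_n:[0,1]\to[0,1]$ be nondecreasing, and suppose that all but at most $n/4$ of them vanish on $[0,1/8]$. Let $F(z)=\sum_i f_i(z_i)$ and $\pi(t)=\Pr(F(Z)>\beta-t)$, with $Z$ uniform on $[0,1]^n$. Then
\[
\pi(t)\le e^{\lambda t}\pi(0)+2\rho\qquad\text{for } s\le t\le T+2 .
\]
\end{lemma}

\begin{proof}
Let $\mu_i=\int_0^1 f_i$. By~\eqref{e:par}, $\beta-t\ge3n/8+D$. So if $\sum_i\mu_i\le3n/8$, then~\eqref{e:hoeff} gives $\pi(t)\le\rho$.

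Otherwise $\sum_{i\in I}\mu_i\ge n/8$, where $I$ indexes the functions that vanish on $[0,1/8]$. Let $Z'$ be the $p$-boost of $Z$ for $p=128t/n\le D/n$. For $i\in I$, put $\xi_i=f_i(Z'_i)$ if $Z_i\le1/8$, and $\xi_i=0$ otherwise. The $\xi_i$ are independent. Since the $f_i$ are nondecreasing,
\[
F(Z')\ge F(Z)+\sum_{i\in I}\xi_i\qquad\text{and}\qquad \Ex\xi_i\ge p\mu_i/8 .
\]
Thus $\sum_{i\in I}\xi_i$ has mean at least $pn/64=2t$, and it is less than $t$ with probability at most $e^{-t/4}\le\rho$. Hence $\pi(t)\le\Pr(F(Z')>\beta)+\rho$. Now apply Lemma~\ref{l:boost}, noting that $16pD=\lambda t$.
\end{proof}

The fractional lifts chosen by the algorithm depend on all the opponents, so Lemma~\ref{l:shift} does not apply to them directly. However, each can be described closely enough by naming $n^2$ candidates.

\begin{lemma}\label{l:count}
With probability at least $1-2/n$, the matrix $Y$ is regular and the following holds. For every candidate $c$, every $0$-feasible fractional lift $x$ of $c$, and every integer $t$ with $s\le t\le T+2$,
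\[
\bigl|\{d\ne c: r_d(x)>\beta-t+1\}\bigr|\le19n^3e^{\lambda t}.
\]
\end{lemma}

\begin{proof}
A \emph{template} is a map $\tau:\{1,\dots,n\}^2\to C$. Together with $Y$, it defines nondecreasing functions
\[
f_i(z)=\frac1n\bigl|\{k: z>Y_{\tau(i,k),i}\}\bigr|,
\]
and hence $F$ and $\pi$ as in Lemma~\ref{l:shift}. Call the candidates outside the range of $\tau$ \emph{free}, and let $M$ be their number. Call $\tau$ \emph{bad} if all three of the following hold.
\begin{itemize}
\item[(a)] All but at most $n/4$ of the $f_i$ vanish on $[0,1/8]$.
\item[(b)] No free $d$ has $F(Y_d)>\beta$.
\item[(c)] For some integer $t\in[s,T+2]$, at least $18n^3e^{\lambda t}$ free $d$ have $F(Y_d)>\beta-t$.
\end{itemize}

Fix $\tau$ and condition on the rows of the candidates in its range. This determines the $f_i$, and the free rows remain independent and uniform. Suppose that (a) holds. If $M\pi(0)\ge2n^3$, then (b) has probability at most $e^{-2n^3}$. Otherwise Lemma~\ref{l:shift} gives $M\pi(t)\le3n^3e^{\lambda t}$ for each $t$ in question, and by Theorem~\ref{t:chernoff}.3, (c) has probability at most $n2^{-18n^3}\le e^{-2n^3}$. There are $m^{n^2}\le e^{n^3}$ templates, so with probability at least $1-e^{-n^3}\geq 1-1/n$ none is bad. In view of~\eqref{e:reg}, it suffices to derive the conclusion when $Y$ is regular and no template is bad.

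Given $c$ and $x$, put $h_{i,d}=1-x_{i,d}$ if $c<_i d$, and $h_{i,d}=0$ for all other $d$, including $d=c$. These numbers do not decrease as $d$ moves up vote $i$. Let $\tau(i,k)$ be the highest candidate $d$ in vote $i$ with $h_{i,d}<k/n$. This is $c$ or someone above $c$. So $f_i$ vanishes on $[0,Y_{c,i}]$, and regularity gives~(a).

Also, $Y_{d,i}>Y_{\tau(i,k),i}$ exactly if $h_{i,d}\ge k/n$, so $f_i(Y_{d,i})=\lfloor nh_{i,d}\rfloor/n$. Hence $F(Y_c)=0$ and
\[
r_d(x)-1\le F(Y_d)\le r_d(x)\le\beta\qquad(d\ne c).
\]
Thus (b) holds, and so (c) fails. Every $d$ counted in the lemma has $F(Y_d)>\beta-t$. Fewer than $18n^3e^{\lambda t}$ of these are free, and at most $n^2$ are not.
\end{proof}

\begin{lemma}\label{l:risk}
With probability at least $1-2/n$, every $s$-feasible fractional lift of every candidate has risk at most $1/n$.
\end{lemma}

\begin{proof}
Assume the event of Lemma~\ref{l:count}, and let $x$ be an $s$-feasible fractional lift of $c$. For $d\ne c$ put $\sigma_d=\beta-r_d(x)\ge s$. The number of votes in which rounding carries $c$ past $d$ is a sum of independent indicators, with mean
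\[
\mu=N(d,c)-r_d(x)\le D+\sigma_d .
\]
The contribution of $d$ to $q(x)$ is the probability that this number is less than $N(d,c)-\beta=\mu-\sigma_d$. That probability is zero if $\mu=0$, and by Theorem~\ref{t:chernoff}.2 it is always at most $\exp(-\sigma_d^2/(2(D+\sigma_d)))$. This expression decreases as $\sigma_d$ grows. So $d$ contributes at most $e^{-t^2/(4D)}$ whenever $0\le t\le\min(\sigma_d,D)$.

The opponents with $\sigma_d\ge T$ therefore contribute at most $me^{-9\ell}\le n^{-2}$ in all. Now let $t$ be an integer with $s\le t<T$. By Lemma~\ref{l:count}, applied at $t+2$, at most $19n^3e^{\lambda(t+2)}$ opponents have $t\le\sigma_d<t+1$. From $\lambda s\le1$ and $s^2\ge36D\ln n$ we get
\[
\lambda(t+2)\le3(t/s)\ln n\qquad\text{and}\qquad t^2/(4D)\ge9(t/s)\ln n .
\]
So these opponents contribute at most $19n^{3-6t/s}\le19n^{-3}$. There are at most $n$ values of $t$, and thus $q(x)\le20n^{-2}\le1/n$.
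\end{proof}

Our last lemma treats few voters, and no longer assumes~\eqref{e:par}. Its proof follows the plan of Lemma~\ref{l:iso}, with a different way of helping the leader.

\begin{lemma}\label{l:grid}
Fix $A$. For all sufficiently large $m$ and all $n\le A\ln m/\ln\ln m$, \GridW{} says ``definitely'' with probability at least $1-17/\ln m$.
\end{lemma}

\begin{proof}
If $n=1$, the top candidate is the only one with $\Grid(c)=0$, and is certified. So let $n\ge2$. We may assume $n\le\ln m$. Call $u_{c,i}=1-Y_{c,i}$ the \emph{depth} of $c$ in vote $i$.

We first show that all scores are likely to exceed $Q$. Let $P_c=\prod_i u_{c,i}$. Since $\Ex P_c^{-9/10}=10^n$, Markov's inequality gives $\Pr(P_c\le m^{-5/4})\le10^nm^{-9/8}$. Condition on a row $Y_c$ with $P_c>m^{-5/4}$. The events $N(d,c)>\beta$, for $d\ne c$, are then independent. The probability of each is at least the product of the $\lceil n/2\rceil$ largest depths of $c$, which is at least
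\[
P_c^{\lceil n/2\rceil/n}\ge P_c^{2/3}\ge m^{-5/6}.
\]
The number of these events that occur has mean at least $m^{1/6}/2$. So it is at least $m^{1/6}/4>Q$, except with probability at most $\exp(-m^{1/6}/16)$. Each such opponent forces at least one swap. As $10^n=m^{o(1)}$, a union bound shows that all scores exceed $Q$ with probability at least $1-m^{-1/9}$.

Put $\eta=16n(\ln m)/Q$ and $\gamma=n/Q$. Then $n\eta\le16/\ln m<1$ and $\eta/(2n)\ge4\gamma$. Let $\Phi_c$ be the map on height matrices that multiplies each depth of $c$ by $1-\eta$. Given $Y_{c,i}$ and $\alpha_i(c)$, the number of candidates that $\Phi_c$ moves $c$ past in vote $i$ is binomial with parameters $\alpha_i(c)$ and $\eta$. If $\alpha_i(c)\ge Q/n$, this number is at least $\eta\alpha_i(c)/2$, except with probability at most $e^{-\eta Q/(8n)}=m^{-2}$. Let $\mathcal H$ be the event that this lower bound holds for all $c$ and $i$ with $\alpha_i(c)\ge Q/n$, and that all scores exceed $Q$. Then
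\[
\Pr(\mathcal H)\ge1-n/m-m^{-1/9}\ge1-1/\ln m .
\]

Let $\mathcal A_c$ be the event that $\mathcal H$ holds and $c$ is the least-numbered Dodgson winner. Take $Y\in\mathcal A_c$, put $S=\Score(c)$, and let primes refer to $\Phi_c(Y)$. An optimal lift $(k_i)$ of $c$ has $\alpha_i(c)\ge k_i\ge S/n>Q/n$ in some vote $i$. The map $\Phi_c$ performs at least $\eta k_i/2$ of the swaps in that vote, and it lowers $c$ in no vote. Hence
\[
\Score'(c)\le\Bigl(1-\frac{\eta}{2n}\Bigr)S\le(1-4\gamma)S .
\]
For $d\ne c$, realize an optimal lift of $d$ in $\Phi_c(Y)$ by increasing the heights of $d$, and then give $d$ those same heights in $Y$. This is a successful lift in $Y$, since $c$ is no higher there. In each vote it passes at most one additional candidate, namely $c$. Therefore $\Score'(d)\ge\Score(d)-n\ge(1-\gamma)S$. By Theorem~\ref{t:sound}.2,
\[
(1+\gamma)\Grid'(c)\le(1+\gamma)^2(1-4\gamma)S<(1-\gamma)S\le\Grid'(d).
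\]

So $\Phi_c$ maps $\mathcal A_c$ into the event $\mathcal B_c$ that \GridW{} certifies $c$. It is an injective affine map with determinant $(1-\eta)^n$, so $\Pr(\mathcal B_c)\ge(1-n\eta)\Pr(\mathcal A_c)$. The events $\mathcal B_c$ are disjoint, and the events $\mathcal A_c$ partition $\mathcal H$. Summing over $c$ gives a success probability of at least $(1-n\eta)\Pr(\mathcal H)\ge1-17/\ln m$.
\end{proof}

We can now assemble the result announced in the introduction.

\begin{theorem}\label{t:main}
There is an absolute constant $K$ such that the following hold for each fixed positive integer $A$.
\begin{enumerate}
\item \Cert$_A$ runs in deterministic polynomial time. On every election on which it says ``definitely,'' it outputs exactly the set of Dodgson winners.
\item Let $P(m,n)$ be the probability that it says ``maybe'' on a uniformly random election with $m$ candidates and $n$ votes. For all $m,n\ge2$,
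\[
P(m,n)\le\min\left\{K\Bigl(\frac{\ln^3(mn)\,\ln^2 n}{n}\Bigr)^{1/4},\ 2(m^2-m)e^{-n/(8m^2)}\right\}.
\]
In particular, $P(m,n)\to0$ whenever $m\ge3$ and $n/\bigl((\ln m)^3(\ln\ln m)^2\bigr)\to\infty$.
\item For all sufficiently large $m$ and all $n\le A\ln m/\ln\ln m$, we have $P(m,n)\le17/\ln m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item~1 is contained in Theorem~\ref{t:sound}. The bound in item~2 combines Theorem~\ref{t:freq}.1 with~\eqref{e:hh}. Under the stated growth condition $n\to\infty$. If $n\ge\ln^6m$, then $\delta^4=O(n^{-1/2}\ln^2n)$. Otherwise $\ln n\le6\ln\ln m$, and $\delta^4=O((\ln m)^3(\ln\ln m)^2/n)$. Both bounds tend to zero.

In the range of item~3 we have $(Q+1)^n\le m^{4A+o(1)}\le m^{5A}$. So \GridW{} is called, and Theorem~\ref{t:freq}.2 applies.
\end{proof}

\section{Conclusion and Open Directions}

The greedy algorithm needs on the order of $m^2\log m$ voters to certify the Dodgson winners of a random election. We have shown that polylogarithmically many voters suffice for an algorithm that bounds the scores instead of computing them, because the leader's margin is usually wider than the gap between the bounds.

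The main question left open is whether polynomial time also suffices when $n$ lies between the orders $\log m/\log\log m$ and $(\log m)^3(\log\log m)^2$. In that window, trying all of the at most $m^n$ lifts of each candidate finds the winners in quasipolynomial time. A heuristic calculation suggests that our method will not go below the exponent three. Rounding disturbs a pairwise tally by about $(n\log m)^{1/4}$ votes, while a boost goes unnoticed only if it touches fewer than about $\sqrt{n/\log m}$ votes, and these quantities meet at $n=(\log m)^3$. We have not proved a lower bound of this kind.

It is also natural to ask whether exact scores can frequently be certified with far fewer than $m^2$ voters, and whether our failure probability can be made exponentially small in that range. Finally, the argument of Lemma~\ref{l:iso} mainly uses that raising a candidate helps that candidate much more than it helps the others. It may therefore be useful for other hard voting systems, such as Young's.

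\end{document}
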